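\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bU}{\bar U}
\newcommand{\tU}{\tilde U}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of nonlinear stability of viscous roll waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf Mathematics Subject Classification}: 35B35, 35B10.
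\end{center}

\begin{abstract}
We give a short, self-contained proof of the theorem of Johnson, Zumbrun and Noble that spectrally stable roll waves of the viscous St.\ Venant equations are nonlinearly stable, with the same regularity and the same decay rates. The phase is defined by an ordinary differential equation, in place of an implicit integral equation. The critical modes are controlled by one frequency-dependent norm, in place of eigenfunction and Green function expansions. One completed square gives both the high-frequency and the nonlinear damping estimates. The slope condition and two of the original nondegeneracy hypotheses are not needed.
\end{abstract}

\section{Introduction}

A shallow layer of water running down a steep incline tends to organize itself into a periodic train of roll waves. Since Dressler \cite{D}, these have been described as periodic traveling waves of the St.\ Venant equations. For the viscous equations, Johnson, Zumbrun and Noble \cite{JZN}, building on \cite{JZ}, proved that diffusive spectral stability implies nonlinear stability up to a modulation of the phase, provided the profile satisfies a slope condition. The method was streamlined and extended in \cite{JNRZ}, and Rodrigues and Zumbrun \cite{RZ} removed the slope condition. The spectral hypotheses themselves are studied in \cite{BJNRZ}.

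Our purpose is to give a simpler proof of the theorem of \cite{JZN}. We use no result from these papers. The outside tools are textbook ones: the Bloch transform, perturbation theory for isolated eigenvalues, the Lumer--Phillips and Gearhart--Pr\"uss theorems, linear parabolic theory, and standard interpolation inequalities.

\subsection{Equations and assumptions}

In Lagrangian coordinates, the equations for the reciprocal height $\tau$ and the velocity $u$ are
\begin{equation}\label{sv}
\tau_t-u_x=0,\qquad u_t+P(\tau)_x=1-\tau u^2+(\mu(\tau)u_x)_x,
\end{equation}
where $P(\tau)=(2F)^{-1}\tau^{-2}$, $\mu(\tau)=\nu\tau^{-2}$, and $F,\nu>0$. We write $U=(\tau,u)$. A roll wave is a nonconstant solution $\bU(x-ct)$ with $X$-periodic profile $\bU=(\bar\tau,\bar u)$. We fix an integer $K\ge3$ and, keeping the labels of \cite{JZN}, assume

\smallskip
(H1) $\bar\tau>0$.
\smallskip

\noindent
Necessarily $c\ne0$. Otherwise $\bar u$ would be constant, and $\bar\tau$ would be a nonconstant periodic solution of a scalar autonomous first-order equation. The profile therefore solves a regular ODE and is smooth.

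\subsubsection{Linearized equations}

Except in Theorem \ref{main} and where we say otherwise, we work in the frame moving with speed $c$. There \eqref{sv} reads
\begin{equation}\label{co}
U_t+\cF(U,U_x)_x=g(U),
\end{equation}
with
\[
\cF(U,U_x)=\begin{pmatrix}-c\tau-u\\-cu+P(\tau)-\mu(\tau)u_x\end{pmatrix},
\qquad g(U)=\begin{pmatrix}0\\1-\tau u^2\end{pmatrix}.
\]
Put $A=\partial_U\cF(\bU,\bU')$ and $B=\mathrm{diag}(0,\mu(\bar\tau))$. The linearization about $\bU$ is
\[
Lw=(Bw_x-Aw)_x+dg(\bU)w.
\]
The profile equation is $A\bU'-B\bU''=g(\bU)$. Hence, for every scalar function $\varphi$,
\begin{equation}\label{Lphi}
L(\varphi\bU')=(\varphi_xB\bU')_x-\varphi_xg(\bU).
\end{equation}
In particular $L\bU'=0$. With $z=(\sigma,\omega)$ and $D=\partial_t-c\partial_x$, the system $(\partial_t-L)z=f$ takes the form
\begin{equation}\label{lin}
D\sigma-\omega_x=f_1,\qquad D\omega-(\alpha\omega_x+\beta\sigma)_x-d\cdot z=f_2,
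\end{equation}
where $\alpha=\mu(\bar\tau)$, $\beta=\mu'(\bar\tau)\bar u'-P'(\bar\tau)$ and $d=\nabla g_2(\bU)$. The coefficient $\beta$ may change sign. However, $D\bar\tau=\bar u'$ gives
\begin{equation}\label{sign}
\beta-D\alpha=-P'(\bar\tau)>0 .
\end{equation}

\subsubsection{Bloch decomposition and stability conditions}

Let $H=H^1_\per([0,X];\C^2)$, and let $\langle\cdot\rangle$ denote the mean over a period. With $\hat f(\xi)=\int e^{-i\xi x}f\,dx$, the Bloch transform is given by
\[
\check f(\xi,x)=\sum_{n\in\mathbb Z}e^{2\pi inx/X}\hat f\Big(\xi+\frac{2\pi n}X\Big),
\qquad
f(x)=\frac1{2\pi}\int_{-\pi/X}^{\pi/X}e^{i\xi x}\check f(\xi,x)\,d\xi .
\]
It commutes with multiplication by periodic functions and turns $\partial_x$ into $\partial_x+i\xi$. It satisfies $\langle\check f(\xi)\rangle=\hat f(\xi)$ and
\begin{equation}\label{bloch}
\|f\|_{H^1(\R)}\simeq\|\check f\|_{L^2(\xi;H)},\qquad
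\|f\|_{L^\infty(\R)}\le C\|\check f\|_{L^1(\xi;H)} .
\end{equation}
It turns $L$ into the family $L_\xi=e^{-i\xi x}Le^{i\xi x}$, $|\xi|\le\pi/X$, acting on periodic functions. The spectral hypotheses are the following.

\smallskip
(D1) $\sigma(L_\xi)\subset\{\Re\lambda<0\}$ for $\xi\neq0$, and $\sigma(L_0)\subset\{\Re\lambda<0\}\cup\{0\}$.

(D2) For some $\theta>0$ and all small $\xi$, $\ \sigma(L_\xi)\subset\{\Re\lambda\le-\theta\xi^2\}$.

(D3$'$) The eigenvalue $0$ of $L_0$ has algebraic multiplicity two.
\smallskip

\noindent
The two eigenvalues of $L_\xi$ that issue from $0$ have expansions $\lambda_j(\xi)=-ia_j\xi+o(\xi)$, as we reprove in Lemma \ref{spec}. The last hypothesis is

\smallskip
(H3) $a_1\neq a_2$.

\begin{remark}
The clause on $L_0$ in (D1) is not displayed in \cite{JZN}, but it is part of the hypothesis as used there. Section 3.1 of that paper takes the spectrum other than $\lambda_1,\lambda_2$ to have negative real part for all small $\xi$. The clause is explicit in \cite{JNRZ,RZ}.
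\end{remark}

\subsection{Main result}

\begin{theorem}\label{main}
Assume {\rm(H1), (H3)} and {\rm(D1)--(D3$'$)}. There are $\eps,C>0$ such that every solution $\tU$ of \eqref{sv} with
\[
E_0:=\|\tU(\cdot,0)-\bU\|_{L^1\cap H^K}\le\eps
\]
is global and admits a phase $\psi\in W^{K,\infty}(\R\times\R_+)$ for which, for all $t\ge0$ and $2\le p\le\infty$,
\begin{equation}\label{est}
\begin{aligned}
\|\tU-\bU(\cdot-\psi-ct)\|_{L^p}(t)&\le CE_0(1+t)^{-\frac12(1-1/p)},\\
\|\tU-\bU(\cdot-\psi-ct)\|_{H^K}(t)&\le CE_0(1+t)^{-\frac14},\\
\|(\psi_t,\psi_x)\|_{W^{K+1,p}}(t)&\le CE_0(1+t)^{-\frac12(1-1/p)},\\
\|\tU-\bU(\cdot-ct)\|_{L^\infty}(t)+\|\psi\|_{L^\infty}(t)&\le CE_0 .
\end{aligned}
\end{equation}
\end{theorem}

This is the main theorem of \cite{JZN} without three of its hypotheses: the transversality condition (H2), the Jordan block condition (H4), and the slope condition $\nu\bar u_x<F^{-1}$. That these can be dropped is known from \cite{JNRZ,RZ}. Our contribution is the proof.

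\subsection{Discussion}

The closest earlier proofs are that of \cite{JZN} and its later form, \cite{JNRZ} combined with \cite{RZ}. We keep their plan: modulate the phase, obtain decay from Duhamel's formula, and recover derivatives by a damping estimate. The steps are simplified as follows.

\emph{The phase.} In those works the phase solves an implicit integral equation, built from a part of the solution operator that has been cut off in time. Here it solves the ODE $\varphi_t=\Lambda V$, where $V$ is the modulated perturbation and $\Lambda$ is an explicit low-pass filter. The phase then exists by Picard's theorem, and all its space derivatives are controlled by Bernstein's inequality. Relaxation ODEs for the scalar phase of a front were used by Stannat \cite{St} and Kr\"uger and Stannat \cite{KS}. Ours is a spatially dependent version, which we have not seen used for periodic waves.

\emph{The critical modes.} We construct no eigenfunctions, dual bases, Jordan chains or neighboring waves. Conservation of mass shows that $L_\xi$ has size $O(\xi)$ on the critical subspace in the norm \eqref{norm}, which is a coordinate-free form of the rescaling in \cite[Lemma 2.1]{JZN}. The formula for the exponential of a $2\times2$ matrix does the rest. The only kernel that appears is scalar, and we need only that it is bounded.

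\emph{The energy estimate.} By \eqref{sign}, the quantity $\alpha\sigma_x-\omega$ obeys a damped transport equation. This replaces the symmetrizer and compensator of \cite{JZN} and the gauges of \cite{RZ}. Up to sign and lower-order terms, it is the linearization of the classical effective velocity $u-\mu(\tau)\tau_x$ of Kanel' \cite{Ka} and Bresch and Desjardins \cite{BD}. We pass from it to resolvent bounds as in \cite[\S4.1]{RZ}. We apply it to the forward-modulated perturbation, following Zumbrun \cite{Z}, so that one lemma serves both the linear and the nonlinear problem.

\emph{The iteration.} The nonlinear terms are estimated in $L^2$-based norms only, and all bounds close in one pass. In \cite{JZN} such an estimate is used in a second pass, to reach $p=\infty$. The unknown $W$ of \eqref{unknowns}, which removes time derivatives from the source, appears for instance in \cite{dRS}.

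We do not treat the nonlocalized perturbations or the refined asymptotics of \cite{JNRZ}. Below, $C$ may increase and $\theta\in(0,\frac12]$ may decrease from line to line.

\section{Spectral preparation}

We regard $L_\xi$ as an operator on $H$ with domain $\cD=H^2_\per\times H^3_\per$. As a map $\cD\to H$, $L_\xi-\lambda$ is a compact perturbation of the triangular operator
\[
(\sigma,\omega)\mapsto\big(c\sigma'-\sigma,\ (\alpha\omega')'-\omega+\beta\sigma'\big),
\]
which is invertible because $c\ne0$ and $\alpha>0$. So $L_\xi-\lambda$ is Fredholm of index zero, and the spectrum consists of eigenvalues. Generalized eigenfunctions solve regular ODEs and are smooth. Thus the eigenvalues and their multiplicities are the same as on $L^2_\per$. By (D1) the resolvent set is nonempty, and the resolvent is compact.

Take a small circle around $0$ that encloses no other eigenvalue of $L_0$. For $|\xi|\le\xi_0$, with $\xi_0<\min(1,\pi/X)$ small, the corresponding Riesz projection $\Pi_\xi:H\to\cD$ of $L_\xi$ is analytic in $\xi$ and has rank two \cite[Ch.~VII]{K}. Call its range $\Sigma_\xi$. For $f=(f_1,f_2)\in H$, define
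\begin{equation}\label{norm}
m(f)=\langle f_1\rangle,\qquad
\ell(f)=\frac{\langle\bU'\cdot f\rangle}{\langle|\bU'|^2\rangle},\qquad
[f]_\xi=|m(f)|+|\xi|\,\|f\|_H .
\end{equation}
Then $m(\bU')=0$ and $\ell(\bU')=1$. The first equation of \eqref{lin} gives
\begin{equation}\label{mass}
m(L_\xi f)=i\xi\langle cf_1+f_2\rangle .
\end{equation}

\begin{lemma}\label{spec}
There is a constant $\kappa$ such that $L_0\Pi_0f=\kappa\,m(f)\bU'$. If $\xi_0$ is small enough, then for $|\xi|\le\xi_0$, $f\in H$ and $w\in\Sigma_\xi$,
\begin{gather}
[\Pi_\xi f]_\xi+\|\Pi_\xi f-\ell(\Pi_\xi f)\bU'\|_H+\|L_\xi\Pi_\xi f\|_H\le C[f]_\xi,\label{s1}\\
[L_\xi w]_\xi\le C|\xi|\,[w]_\xi .\label{s2}
\end{gather}
Moreover, $\lambda_j(\xi)=-ia_j\xi+O(\xi^2)$, with $a_1,a_2$ real.
\end{lemma}

\begin{proof}
By \eqref{mass}, $mL_0=0$, and therefore $m\Pi_0=m$. So $m$ does not vanish identically on the plane $\Sigma_0$, and $\Sigma_0\cap\ker m=\C\bU'$. It follows that $\Pi_0$ maps $\ker m$ into $\C\bU'$. Thus $L_0\Pi_0$ vanishes on $\ker m$ and has range in $\Sigma_0\cap\ker m$. This is the first claim.

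Suppose that $T_\xi$ is an analytic family of bounded operators on $H$ and that $T_0$ vanishes on $\ker m$. Then $\|T_0f\|\le C|m(f)|$, and so $\|T_\xi f\|\le C[f]_\xi$. Applying this to $m\Pi_\xi$, to $\Pi_\xi-\bU'\ell\,\Pi_\xi$ and to $L_\xi\Pi_\xi$ gives \eqref{s1}.

Let $w\in\Sigma_\xi$. Since $\bU'$ has mean zero, \eqref{mass} gives $|m(L_\xi w)|\le C|\xi|\,\|w-\ell(w)\bU'\|_H$. Now \eqref{s2} follows from \eqref{s1} with $f=w$.

By \eqref{s2}, $|\lambda_j|\le C|\xi|$. The trace and determinant of $L_\xi|_{\Sigma_\xi}$ are analytic in $\xi$, and are thus $O(\xi)$ and $O(\xi^2)$. So the numbers $\lambda_j/(-i\xi)$ are the roots of a monic quadratic whose coefficients are analytic at $\xi=0$. Its roots at $\xi=0$ are $a_1,a_2$. They are simple by (H3), so they continue analytically. Finally, (D2), used for both signs of $\xi$, forces $a_j\in\R$.
\end{proof}

\section{Linearized stability estimates}

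For $|\xi|>\xi_0$ we set $\Pi_\xi=0$.

\subsection{High-frequency bounds}

We use the Gearhart--Pr\"uss theorem \cite{Pr}, \cite[Theorem V.1.11]{EN}: a $C^0$ semigroup on a Hilbert space decays exponentially in norm if the resolvent of its generator exists and is uniformly bounded on $\{\Re\lambda>0\}$.

\begin{proposition}\label{hf}
Each $L_\xi$ generates a $C^0$ semigroup on $H$. Uniformly in $|\xi|\le\pi/X$,
\[
\|e^{tL_\xi}(I-\Pi_\xi)\|_{H\to H}\le Ce^{-\theta t}.
\]
\end{proposition}

\begin{proof}
By \eqref{sign}, Lemma \ref{energy} of the appendix applies with $k=1$. It provides a time-independent Hermitian form $\cE$, uniformly equivalent to $\|\cdot\|_H^2$. Let $w$ be smooth. We use \eqref{dE} at $t=0$, first for $z=w+tL_\xi w$ and then for $z=e^{\lambda t}w$. This gives
\begin{gather*}
\Re\,\cE(L_\xi w,w)\le C\cE(w),\\
(2\Re\lambda+\theta)\,\cE(w)\le C\big(\|w\|_{L^2}^2+\|(\lambda-L_\xi)w\|_H^2\big).
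\end{gather*}
Both inequalities extend to $w\in\cD$ by density. Since $\lambda-L_\xi$ is onto for $\lambda>0$, the first inequality and the Lumer--Phillips theorem give a semigroup with $\|e^{tL_\xi}\|\le Ce^{Ct}$.

Pairing $(\lambda-L_\xi)w$ with $w$ and integrating by parts once gives
\[
|\lambda|\,\|w\|_{L^2}^2\le C\big(\|w\|_H^2+\|(\lambda-L_\xi)w\|_H^2\big).
\]
Together with the second inequality, this bounds $(\lambda-L_\xi)^{-1}$ uniformly for $\Re\lambda\ge0$ and $|\lambda|\ge R$, with $R$ large.

Now consider $L_\xi-\Pi_\xi$. By (D1) it has no spectrum in $\{\Re\lambda\ge0\}$, and its resolvent is
\[
(\lambda-L_\xi)^{-1}(I-\Pi_\xi)+(\lambda+1-L_\xi)^{-1}\Pi_\xi .
\]
For $|\lambda|\ge R$ this is bounded by the previous step. For $|\lambda|\le R$ it is bounded by continuity and compactness, applied to $L_\xi-\Pi_\xi$ on $|\xi|\le\xi_0$ and to $L_\xi$ on $\xi_0\le|\xi|\le\pi/X$. The Gearhart--Pr\"uss theorem, applied to the Hilbert direct sum of all these operators, gives $\|e^{t(L_\xi-\Pi_\xi)}\|\le Ce^{-\theta t}$ uniformly in $\xi$. On the range of $I-\Pi_\xi$, this semigroup coincides with $e^{tL_\xi}$.
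\end{proof}

\subsection{Low-frequency bounds}

Define a scalar kernel $e(x,t)$ by
\[
\hat e(\xi,t)=\mathbf 1_{|\xi|\le\xi_0}\,\frac{e^{\lambda_2(\xi)t}-e^{\lambda_1(\xi)t}}{\lambda_2(\xi)-\lambda_1(\xi)} .
\]
By (D2) and (H3),
\begin{equation}\label{ehat}
|\hat e(\xi,t)|\le C|\xi|^{-1}e^{-\theta\xi^2t}.
\end{equation}

\begin{proposition}\label{lf}
The kernel $e$ is bounded on $\R\times\R_+$. For $0<|\xi|\le\xi_0$ and $f\in H$, the function $w=e^{tL_\xi}\Pi_\xi f$ satisfies
\begin{align}
\|w-\ell(w)\bU'\|_H+\|L_\xi w\|_H&\le Ce^{-\theta\xi^2t}[f]_\xi,\label{l1}\\
|\ell(w)-\kappa\,\hat e(\xi,t)\,m(f)|&\le Ce^{-\theta\xi^2t}\|f\|_H .\label{l2}
\end{align}
\end{proposition}

\begin{proof}
On the plane $\Sigma_\xi$ we have
\[
e^{tL_\xi}=e^{\lambda_1t}+\hat e(\xi,t)\,(L_\xi-\lambda_1),
\]
because the two sides agree on both eigenvectors. By \eqref{s2}, \eqref{ehat} and \eqref{s1}, it follows that $[w]_\xi\le Ce^{-\theta\xi^2t}[f]_\xi$. Applying \eqref{s1} to $w$ gives \eqref{l1}. The same formula gives \eqref{l2}, since $(L_\xi-\lambda_1)\Pi_\xi f=\kappa\,m(f)\bU'+O(|\xi|\,\|f\|_H)$.

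To bound $e$, put $\xi_1=\min(\xi_0,t^{-1/2})$. By \eqref{ehat}, the integral of $|\hat e|$ over $|\xi|\ge\xi_1$ is bounded. For $|\xi|\le\xi_1$ we use $e^{\lambda_jt}=e^{-ia_j\xi t}+O(\xi^2t)$ to write
\[
\hat e(\xi,t)=\frac{e^{-ia_2\xi t}-e^{-ia_1\xi t}}{i(a_1-a_2)\xi}+O(1+|\xi|t).
\]
The error has bounded integral over $|\xi|\le\xi_1$. The main term contributes
\[
\frac1{\pi(a_1-a_2)}\int_0^{\xi_1}\frac{\sin\xi(x-a_2t)-\sin\xi(x-a_1t)}{\xi}\,d\xi
\]
to $e(x,t)$. This is bounded, because $\int_0^Rs^{-1}\sin s\,ds$ is bounded in $R$.
\end{proof}

\subsection{Final linearized bounds}

Let $\cB$ be the space of real functions in $L^2(\R)$ whose Fourier transform is supported in $[-\xi_0,\xi_0]$. On $\cB$, Bernstein's inequality gives $\|\varphi\|_{W^{j,p}}\le C_j\|\varphi\|_{L^p}\le C_j'\|\varphi\|_{L^2}$ for $2\le p\le\infty$. Define the bounded map $\Lambda:L^2(\R;\R^2)\to\cB$ by
\[
\widehat{\Lambda f}(\xi)=\mathbf 1_{|\xi|\le\xi_0}\,\ell(\check f(\xi)).
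\]
Thus $\Lambda f$ is the low-frequency part of $\bU'\cdot f/\langle|\bU'|^2\rangle$. For $\varphi\in\cB$ we have $\check\varphi=\hat\varphi$, and hence $\Lambda(\varphi\bU')=\varphi$.

The semigroups $e^{tL_\xi}$ assemble into the semigroup $e^{tL}$ on $H^1(\R)$. For $f\in H^1(\R)$, define $\cS(t)f=(V,\varphi)(t)$ by
\begin{equation}\label{S}
W=e^{tL}f,\qquad \varphi_t+\varphi=\Lambda W,\quad\varphi(0)=0,\qquad V=W-\varphi\bU' .
\end{equation}
Note that $\varphi_t=\Lambda V$. We write $\gamma_p=\frac12(1-\frac1p)$.

\begin{proposition}\label{linear}
Let $f\in H^1(\R)$, with first component $f_1=h_0+\partial_xh_1$, where $h_0\in L^1$ and $h_1\in L^2$. Put $n=\|f\|_{H^1}+\|h_1\|_{L^2}$. Then, for $p\in\{2,\infty\}$,
\begin{align*}
\|(V,\varphi_x,\varphi_t)(t)\|_{L^p}&\le C(1+t)^{-\gamma_p}\|h_0\|_{L^1}+C(1+t)^{-\gamma_p-\frac14}\,n,\\
\|\varphi(t)\|_{L^\infty}&\le C\|h_0\|_{L^1}+C(1+t)^{-\frac14}\,n .
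\end{align*}
\end{proposition}

\begin{proof}
Fix $\xi\neq0$. Let $w(t)=e^{tL_\xi}\check f(\xi)$ and
\[
b(\xi,t)=e^{-\theta\xi^2t}[\check f(\xi)]_\xi+e^{-\theta t}\|\check f(\xi)\|_H .
\]
We claim that
\begin{equation}\label{fibre}
\|\check V\|_H+|\hat\varphi_t|+|\xi\hat\varphi|\le Cb .
\end{equation}
For $|\xi|>\xi_0$ we have $\hat\varphi=0$, and the claim is Proposition \ref{hf}.

Let $|\xi|\le\xi_0$. The functional $\ell L_\xi$ is bounded on $H$, by integration by parts. So Proposition \ref{hf} and \eqref{l1} give
\[
\|w-\ell(w)\bU'\|_H+|\partial_t\ell(w)|\le Cb .
\]
Differentiating $\hat\varphi_t+\hat\varphi=\ell(w)$ and solving for $\hat\varphi_t$, we find
\[
\hat\varphi_t=e^{-t}\ell(\check f)+\int_0^te^{-(t-s)}\,\partial_s\ell(w)\,ds=O(b).
\]
Hence $\check V=w-\ell(w)\bU'+\hat\varphi_t\bU'=O(b)$. Also, by \eqref{l2} and Proposition \ref{hf},
\begin{equation}\label{phihat}
\hat\varphi=\ell(w)-\hat\varphi_t=\kappa\,\hat e\,\hat f_1+O\big(e^{-\theta\xi^2t}\|\check f\|_H\big).
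\end{equation}
With \eqref{ehat}, this gives $\xi\hat\varphi=O(b)$ and proves \eqref{fibre}.

Next, $[\check f]_\xi\le\|h_0\|_{L^1}+|\xi|\,(|\hat h_1|+\|\check f\|_H)$. Therefore, by Cauchy--Schwarz and \eqref{bloch},
\begin{align*}
\|b\|_{L^2(\xi)}&\le C(1+t)^{-\frac14}\|h_0\|_{L^1}+C(1+t)^{-\frac12}n,\\
\|b\|_{L^1(\xi)}&\le C(1+t)^{-\frac12}\|h_0\|_{L^1}+C(1+t)^{-\frac34}n .
\end{align*}
By \eqref{fibre} and \eqref{bloch}, the first estimate of the proposition follows.

Finally, \eqref{phihat} and \eqref{ehat} show that $\hat\varphi-\kappa\hat e\,\hat h_0=O\big(e^{-\theta\xi^2t}(|\hat h_1|+\|\check f\|_H)\big)$. The $L^1(\xi)$ norm of this is at most $C(1+t)^{-1/4}n$. Since $e$ is bounded, $\|e*h_0\|_{L^\infty}\le C\|h_0\|_{L^1}$, and the second estimate follows.
\end{proof}

\section{Nonlinear stability}

\subsection{Nonlinear perturbation equations}

Let $\tU$ be the solution of \eqref{co} with $\tU(0)=\bU+v_0$, given for short times by Lemma \ref{local}. For a phase $\varphi(t)\in\cB$ with $\|\varphi_y\|_{L^\infty}<\frac12$, set
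\begin{equation}\label{unknowns}
\begin{gathered}
U(y,t)=\tU(y-\varphi(y,t),t),\qquad v=U-\bU,\qquad J=1-\varphi_y,\\
V=Jv,\qquad W=V+\varphi\bU' .
\end{gathered}
\end{equation}
We define the phase by
\begin{equation}\label{ode}
\varphi_t=\Lambda V,\qquad\varphi(0)=0 .
\end{equation}
Since $\tU$ is already known, this is an ODE in an open subset of the Banach space $\cB$. Its right side is continuous in $t$. It is locally Lipschitz in $\varphi$, because $\tU$ and $\tU_x$ are bounded. Picard's theorem gives a unique solution, of class $C^1$ in time.

Let $[0,T_*)$ be the maximal interval on which both $\tU$ and $\varphi$ exist. On it, $v$ and $W$ belong to $C_tH^K\cap C^1_tH^{K-2}$. We write $\bv=(v,\varphi_y,\varphi_t)$.

\begin{lemma}\label{pert}
We have $W_t-LW=N:=\cQ_y+\cR$, where $\cR$ has first component zero. When $\|\bv\|_{H^3}$ is small,
\begin{equation}\label{quad}
\|\cQ\|_{H^2}+\|\cR\|_{H^1}\le C\|\bv\|_{L^\infty}\|\bv\|_{H^3}.
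\end{equation}
\end{lemma}

\begin{proof}
By the chain rule, \eqref{co} becomes
\[
(JU)_t+\big(\varphi_tU+\cF(U,U_y/J)\big)_y=Jg(U).
\]
Since $(J\bU)_t+(\varphi_t\bU)_y=\varphi_t\bU'$, this says that
\[
W_t=-\big(\varphi_tv+\cF(U,U_y/J)\big)_y+Jg(U).
\]
Subtract $LW=LV+L(\varphi\bU')$, and use \eqref{Lphi} and the profile equation $\cF(\bU,\bU')_y=g(\bU)$. The result is $\cQ_y+\cR$, with
\begin{align*}
\cQ&=-\varphi_tv-\cF(U,U_y/J)+\cF(\bU,\bU')+AV-BV_y-\varphi_yB\bU',\\
\cR&=J\big(g(U)-g(\bU)-dg(\bU)v\big).
\end{align*}
The linear part of $\cF(U,U_y/J)$ at $\bv=0$ is $Av-Bv_y-\varphi_yB\bU'$, so the linear terms in $\cQ$ cancel. Also, $\cQ$ is affine in $\bv_y$. Thus $\cQ$ and $\cR$ are sums of products $\bv\bv$ and $\bv\bv_y$, with coefficients that are smooth in $(y,\bv)$ and periodic in $y$. These coefficients have two bounded $y$-derivatives, since $H^3\subset W^{2,\infty}$. Now \eqref{quad} follows from the Gagliardo--Nirenberg inequality $\|\partial^i\bv\,\partial^j\bv\|_{L^2}\le C\|\bv\|_{L^\infty}\|\bv\|_{H^{i+j}}$ with $i+j\le3$.
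\end{proof}

By \eqref{ode}, $\varphi_t+\varphi=\Lambda W$. Also $W(0)=v_0$, and $W\in C_tH^3\cap C_t^1H^1$ because $K\ge3$. So Duhamel's formula holds for $W$ in $H^1$. By \eqref{S} and linearity,
\begin{equation}\label{duh}
(V,\varphi)(t)=\cS(t)v_0+\int_0^t\cS(t-s)N(s)\,ds .
\end{equation}
The same superposition gives $\varphi_y$ and $\varphi_t=\Lambda V$.

\subsection{Nonlinear damping estimate}

Write the inverse of the map $y\mapsto x=y-\varphi(y,t)$ as $y=x-\psi(x,t)$, and set
\[
U^\psi=(\tau^\psi,u^\psi)=\bU(\cdot-\psi),\qquad z=(\sigma,\omega)=\tU-U^\psi .
\]
At corresponding points $x$ and $y$,
\[
z=v,\qquad\psi=-\varphi,\qquad(\psi_x,\psi_t)=-(\varphi_y,\varphi_t)/J .
\]
Suppose that $\|\bv\|_{H^K}\le\eps_0$, with $\eps_0$ small. By Bernstein's inequality, all derivatives of the change of variables and of its inverse are bounded. Hence, for $2\le p\le\infty$ and each $j$,
\begin{equation}\label{equiv}
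\begin{gathered}
\|z\|_{L^p}\simeq\|v\|_{L^p},\qquad\|z\|_{H^K}\simeq\|v\|_{H^K},\\
\|(\psi_x,\psi_t)\|_{W^{j,p}}\le C_j\|(\varphi_y,\varphi_t)\|_{L^p}.
\end{gathered}
\end{equation}

\begin{proposition}\label{damp}
If $\eps_0$ is small enough and $\|\bv\|_{H^K}\le\eps_0$ on $[0,t]$, then
\[
\|\bv(t)\|_{H^K}^2\le Ce^{-\theta t}\|v_0\|_{H^K}^2+C\|\bv(t)\|^2_{L^2}+C\int_0^te^{-\theta(t-s)}\|\bv(s)\|_{L^2}^2\,ds .
\]
\end{proposition}

\begin{proof}
Let $f=g(U^\psi)-U^\psi_t-\cF(U^\psi,U^\psi_x)_x$. This is a smooth function of $(x-\psi,\psi_x,\psi_{xx},\psi_t)$. It is periodic in the first argument and vanishes when the other three do. So $\|f\|_{H^K}\le C\|\bv\|_{L^2}$, by \eqref{equiv}.

Subtracting the equations for $\tU$ and $U^\psi$, we find that $z$ solves \eqref{lin} exactly, with this $f$ and with
\begin{equation}\label{coef}
\begin{gathered}
\alpha=\mu(\tilde\tau),\qquad d=\int_0^1\nabla g_2(U^\psi+sz)\,ds,\\
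\beta=\int_0^1\big(\mu'(\tau^\psi+s\sigma)\,u^\psi_x-P'(\tau^\psi+s\sigma)\big)\,ds .
\end{gathered}
\end{equation}
Each coefficient is the sum of its value at $z=0$, which is bounded in $W^{K,\infty}$, and a term of size $O(\eps_0)$ in $H^K$. Since $D\tilde\tau=\tilde u_x$, we have $D\alpha=\mu'(\tilde\tau)\tilde u_x$, and so
\[
\beta-D\alpha=-P'(\tau^\psi)+O(|z|+|z_x|).
\]
For small $\eps_0$ this lies between two positive constants. Lemma \ref{energy} with $k=K$, Gronwall's inequality and \eqref{equiv} now give the bound for $v$. Bernstein's inequality gives it for $(\varphi_y,\varphi_t)$.
\end{proof}

\subsection{Nonlinear iteration}

For $T<T_*$, define the continuous function
\[
\zeta(T)=\sup_{0\le t\le T}\Big((1+t)^{\frac14}\|\bv(t)\|_{H^K}+(1+t)^{\frac12}\|\bv(t)\|_{L^\infty}\Big).
\]

\begin{lemma}\label{iter}
If $\zeta(T)\le\eps_0$, then
\[
\zeta(T)+\sup_{0\le t\le T}\|\varphi(t)\|_{L^\infty}\le C_*\big(E_0+\zeta(T)^2\big),
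\]
with $C_*$ independent of $T$.
\end{lemma}

\begin{proof}
Write $\zeta=\zeta(T)$. By \eqref{quad}, $\|\cQ(s)\|_{H^2}+\|\cR(s)\|_{H^1}\le C\zeta^2(1+s)^{-3/4}$. We apply Proposition \ref{linear} in \eqref{duh}, with $h_1=0$ for $v_0$, and with $h_0=0$ and $h_1=\cQ_1$ for $N(s)$. Since $|v|\le2|V|$, we obtain for $p\in\{2,\infty\}$
\begin{align*}
\|\bv(t)\|_{L^p}&\le CE_0(1+t)^{-\gamma_p}+C\zeta^2\int_0^t(1+t-s)^{-\gamma_p-\frac14}(1+s)^{-\frac34}\,ds,\\
\|\varphi(t)\|_{L^\infty}&\le CE_0+C\zeta^2\int_0^t(1+t-s)^{-\frac14}(1+s)^{-\frac34}\,ds .
\end{align*}
For $a=\frac14,\frac12,\frac34$ we have
\[
\int_0^t(1+t-s)^{-a}(1+s)^{-\frac34}\,ds\le C(1+t)^{\frac14-a}.
\]
Therefore $\|\bv(t)\|_{L^p}\le C(E_0+\zeta^2)(1+t)^{-\gamma_p}$ and $\|\varphi(t)\|_{L^\infty}\le C(E_0+\zeta^2)$. Proposition \ref{damp} upgrades the $L^2$ bound to the same bound in $H^K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
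We have $\bv(0)=(v_0,0,\Lambda v_0)$, so $\zeta(0)\le C_*E_0$ after enlarging $C_*$. Suppose that $2C_*E_0<\eps_0$ and $4C_*^2E_0<1$. Then Lemma \ref{iter} excludes the value $\zeta(T)=2C_*E_0$ when $E_0>0$. By continuity, $\zeta\le2C_*E_0$ on $[0,T_*)$, and then also $\|\varphi\|_{L^\infty}\le2C_*E_0$.

Suppose that $T_*<\infty$. Since $\varphi_t$ is bounded in $\cB$, the phase has a limit in $\cB$ at $T_*$, and this limit has small derivative. Moreover $\tU-\bU=z+(U^\psi-\bU)$ stays bounded in $H^K$, and $\tilde\tau$ stays away from zero. So Lemma \ref{local} and Picard's theorem continue $\tU$ and $\varphi$ beyond $T_*$, a contradiction. Hence $T_*=\infty$.

By \eqref{equiv} and interpolation between $p=2$ and $p=\infty$, for every $j$,
\begin{equation}\label{final}
\begin{gathered}
\|z\|_{L^p}+\|(\psi_x,\psi_t)\|_{W^{j,p}}\le C_jE_0(1+t)^{-\gamma_p},\\
\|z\|_{H^K}\le CE_0(1+t)^{-\frac14},\qquad\|\psi\|_{L^\infty}\le CE_0 .
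\end{gathered}
\end{equation}
Also $|\tU-\bU|\le|z|+C|\psi|$. These are the estimates \eqref{est} in the moving frame.

It remains to make the phase smooth in time. Extend $\psi$ by zero to $t<0$; the extension is continuous because $\psi(\cdot,0)=0$. Let $\psi^\sharp$ be its convolution in $t$ with a nonnegative function in $C_c^\infty(0,1)$ of integral one. Then $\|\psi^\sharp\|_{L^\infty}\le CE_0$. By \eqref{final}, the difference $\psi^\sharp-\psi$ and every space-time derivative of $\psi^\sharp$ of positive order are $O(E_0(1+t)^{-\gamma_p})$ in each $W^{j,p}$. By the mean value formula, the same holds for $\bU(\cdot-\psi^\sharp)-\bU(\cdot-\psi)$. So \eqref{final} remains true with $\psi^\sharp$ in place of $\psi$. The function $\psi^\sharp(x-ct,t)$ is the required phase in the original frame.
\end{proof}

\appendix

\section{Energy estimate}

In this appendix $\|\cdot\|$ is the $L^2$ norm and $\partial=\partial_x$.

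\begin{lemma}\label{energy}
Let $k\ge1$ and $M\ge1$. Let $z=(\sigma,\omega)\in C_tH^k$ solve \eqref{lin} on $\R$, with $\omega\in L^2_tH^{k+1}$ and $f\in L^2_tH^k$. Assume that the coefficients $\alpha,\beta,d$ are real, that their norms in $W^{k,\infty}+H^k$ (in $W^{1,\infty}$ if $k=1$) are at most $M$, and that
\[
\alpha\ge M^{-1},\qquad M^{-1}\le\beta-D\alpha\le M .
\]
Then there are $\delta,\theta,C>0$, depending only on $k$ and $M$, such that
\[
\cE(z)=\|\alpha\,\partial^k\sigma-\partial^{k-1}\omega\|^2+\delta\|\partial^k\omega\|^2+\|z\|^2
\]
is equivalent to $\|z\|_{H^k}^2$ and satisfies
\begin{equation}\label{dE}
\frac{d}{dt}\cE(z)+\theta\cE(z)\le C\big(\|z\|^2+\|f\|_{H^k}^2\big).
\end{equation}
For $X$-periodic functions and coefficients, the same holds with $\partial+i\xi$ acting on $z$ in place of $\partial$, uniformly in $|\xi|\le\pi/X$.
\end{lemma}

\begin{proof}
The equivalence follows by interpolation, for any $\delta>0$. Put
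\begin{gather*}
r=\alpha\,\partial^k\sigma-\partial^{k-1}\omega,\qquad Y=\|r\|+\|\partial^{k+1}\omega\|,\\
\rho=\|\omega\|_{H^k}+\|\sigma\|_{H^{k-1}}+\|f\|_{H^k}.
\end{gather*}
Then
\begin{equation}\label{top}
\|\sigma\|_{H^k}\le C(\|r\|+\rho),\qquad\|\omega\|_{H^{k+1}}\le C(Y+\rho).
\end{equation}
Below, $O(\rho)$ refers to the $L^2$ norm. By Leibniz's rule, and $H^1\subset L^\infty$ when $k\ge2$,
\[
\partial^k(\alpha\omega_x+\beta\sigma)=\alpha\,\partial^{k+1}\omega+\beta\,\partial^k\sigma+O(\rho).
\]
So \eqref{lin} gives
\begin{align*}
D\partial^k\sigma&=\partial^{k+1}\omega+O(\rho),\\
D\partial^{k-1}\omega&=\alpha\,\partial^{k+1}\omega+\beta\,\partial^k\sigma+O(\rho).
\end{align*}
The terms $\alpha\,\partial^{k+1}\omega$ cancel in $Dr$, leaving
\[
Dr=-(\beta-D\alpha)\,\partial^k\sigma+O(\rho)=-\frac{\beta-D\alpha}{\alpha}\,r+O(\rho).
\]
We pair this equation with $r$, the equation for $D\partial^{k-1}\omega$ with $-\partial^{k+1}\omega$, and \eqref{lin} with $z$. These pairings are justified at the stated regularity, since $D$ is the time derivative in the original frame and all the right sides lie in $L^2_tL^2$. Using \eqref{top} and Young's inequality, we get
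\begin{align*}
\tfrac d{dt}\|r\|^2&\le-\theta\|r\|^2+C\rho^2,\\
\tfrac d{dt}\|\partial^k\omega\|^2&\le-\theta\|\partial^{k+1}\omega\|^2+C(\|r\|^2+\rho^2),\\
\tfrac d{dt}\|z\|^2&\le C\rho\,(Y+\rho).
\end{align*}
For small $\delta$, these combine to $\frac d{dt}\cE\le-\theta Y^2+C\rho^2$. By interpolation and \eqref{top}, $\rho\le\eta Y+C_\eta(\|z\|+\|f\|_{H^k})$ for every $\eta>0$. Since $\cE\le C(Y+\rho)^2$, taking $\eta$ small gives \eqref{dE}.

The argument uses only Leibniz's rule, integration by parts, and the Sobolev and interpolation inequalities. All of these hold for $\partial+i\xi$ on periodic functions, uniformly in $\xi$.
\end{proof}

\section{Short-time existence}

The following fact is standard. We include the argument because the background is not constant.

\begin{lemma}\label{local}
If $\|\tU(0)-\bU\|_{H^K}\le M$ and $\tilde\tau(0)\ge M^{-1}$, then \eqref{co} has a unique solution on an interval $[0,T(M)]$ with $\tilde\tau>0$, $\tU-\bU\in C_tH^K$ and $\tilde u-\bar u\in L^2_tH^{K+1}$.
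\end{lemma}

\begin{proof}
In the original frame, $z=(\sigma,\omega)=\tU-\bU(\cdot-ct)$ must solve
\[
\sigma_t=\omega_x,\qquad\omega_t-(\alpha\omega_x)_x=(\beta\sigma)_x+d\cdot z,
\]
with the coefficients \eqref{coef} for $\psi=0$. Consider the set of $z\in C([0,T];H^K)$ with $\|\omega\|_{H^K}\le M+1$ and with $\sigma$ so close to $\sigma(0)$ in $H^K$ that, for small $T$, $\tilde\tau\ge(2M)^{-1}$.

Given such a $z$, evaluate $\alpha$ and the right side of the second equation at $z$. Let $\omega^*$ solve the resulting linear, uniformly parabolic equation with datum $\omega(0)$, and put $\sigma^*=\sigma(0)+\int_0^t\omega^*_x$. For a right side $G$, the usual energy estimate is
\[
\|\omega^*(t)\|_{H^K}^2+\theta\int_0^t\|\omega^*\|_{H^{K+1}}^2\le e^{Ct}\Big(\|\omega(0)\|_{H^K}^2+C\int_0^t\|G\|_{H^{K-1}}^2\Big).
\]
It shows that $z\mapsto z^*$ preserves the set when $T$ is small. For the difference $\Delta$ of two inputs, it gives
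\begin{gather*}
\|\Delta\omega^*\|_{C_tH^K\cap L^2_tH^{K+1}}\le C\|\Delta\sigma\|_{C_tH^K}+C\sqrt T\,\|\Delta\omega\|_{C_tH^K},\\
\|\Delta\sigma^*\|_{C_tH^K}\le\sqrt T\,\|\Delta\omega^*\|_{L^2_tH^{K+1}} .
\end{gather*}
For small $T$, the map is therefore a contraction in the norm $T^{-1/4}\|\sigma\|_{C_tH^K}+\|\omega\|_{C_tH^K}$.
\end{proof}

\end{document}
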